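\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\Ac{{\mathcal A}}
\def\Cc{{\mathcal C}}
\def\Fc{{\mathcal F}}
\def\Hc{{\mathcal H}}
\def\Jc{{\mathcal J}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Tc{{\mathcal T}}
\def\Uc{{\mathcal U}}
\def\ab{{\bf a}}
\def\bb{{\bf b}}
\def\eb{{\bf e}}
\def\fb{{\bf f}}
\def\pb{{\bf p}}
\def\qb{{\bf q}}
\def\tb{{\bf t}}
\def\vb{{\bf v}}
\def\wb{{\bf w}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Centrally symmetric configurations]{Centrally symmetric configurations\\ with an arbitrary center}
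\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the centrally symmetric polytopes at the vertices of an integral polytope $\Pc$ are all Gorenstein Fano if and only if $\Pc-\Pc$ is Gorenstein Fano, and that they are then normal. For the order polytope of a poset with inconsistent pairs, this happens exactly when an associated graph is perfect. If the graph is a comparability graph or is weakly chordal, then the centrally symmetric configuration at every vertex has a squarefree quadratic initial ideal. In particular, this holds at every vertex of every order polytope and of every chain polytope.
\end{abstract}

\maketitle

\section*{Introduction}
Many Gorenstein Fano (that is, reflexive) polytopes are obtained by symmetrizing a smaller polytope. For an integer matrix $A$ with nonzero columns, Ohsugi and Hibi \cite{central} introduced the {\em centrally symmetric configuration}
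\[
A^{\pm}=\begin{bmatrix} {\bf 0} & A & -A\\ 1 & 1\cdots1 & 1\cdots1\end{bmatrix}.
\]
Let $\Pc\subset\RR^d$ be an integral polytope of dimension $d$ and $\vb$ one of its vertices, which we call the {\em center}. Write $A_\vb$ for the matrix with columns $\ab-\vb$, where $\ab$ runs over the other vertices, and put
\[
\Qc_\vb=\conv\bigl((\Pc-\vb)\cup(\vb-\Pc)\bigr).
\]

Hibi, Matsuda, Ohsugi and Shibata \cite{HMOS} treated the case where $\Pc$ is an order polytope and $\vb={\bf 0}$. They proved that the toric ideal $I_{A_\vb^\pm}$ has a squarefree quadratic reverse lexicographic initial ideal, so that $\Qc_\vb$ is a normal Gorenstein Fano polytope. Later work considered $\conv(\Pc\cup-\Pc')$. Quadratic Gr\"obner bases are known for the order polytopes of two posets with a common linear extension \cite{HM}, and when one or both polytopes are chain polytopes instead \cite{HMT1,HMT2}; see also \cite{CFS}. Normal Gorenstein Fano polytopes also arise when the chain polytopes are replaced by stable set polytopes of perfect graphs \cite{harmony,HT}. In all of these results the center is the origin.

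Here we allow every center and a larger class of polytopes. We use posets with inconsistent pairs, or {\em pips}. A pip $P$ has an order polytope $\Oc(P)$ and a graph $G(P)$. Order polytopes, chain polytopes and stable set polytopes are all of the form $\Oc(P)$, and the class is closed under change of center. Our results are the following.
\begin{itemize}
\item For an arbitrary $\Pc$, all $\Qc_\vb$ are Gorenstein Fano if and only if $\Pc-\Pc$ is. They are then normal, and {\em every} reverse lexicographic order whose smallest variable corresponds to the origin gives a squarefree initial ideal (Theorem \ref{criterion}).
\item For $\Pc=\Oc(P)$ this happens if and only if $G(P)$ is perfect (Theorem \ref{perfect}). The version for two pips (Theorem \ref{twin}) covers all the pairs listed above.
\item If $G(P)$ is a comparability graph or is weakly chordal, then $I_{A_\vb^\pm}$ has a squarefree quadratic initial ideal for every center $\vb$. There is again a version for two pips (Theorem \ref{main}).
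\item If $G(P)$ is perfect and its stable set ring is Koszul (resp.\ quadratic), then so is the toric ring of $A_\vb^\pm$ for every $\vb$ (Theorem \ref{koszul}).
\end{itemize}
The monomial order in the third statement is not claimed to be reverse lexicographic. For ordinary posets and $\vb={\bf 0}$ it can be chosen to give exactly the initial ideals of \cite{HMOS,HM}.

Section 1 contains the criterion for arbitrary polytopes. Section 2 extends Stanley's transfer map to pips. Section 3 constructs the quadratic initial ideals. Section 4 deals with Koszulness and with obstructions to quadratic generation.

\section{Centrally symmetric configurations and difference bodies}

\noindent{\bf a) Toric ideals and Fano polytopes}

Let $K$ be a field. The toric ring of a finite subset of $\ZZ^d$ is generated over $K$ by the monomials $s\tb^{\ab}$, with $\ab$ in that set. Its defining ideal is the toric ideal. For the set consisting of ${\bf 0}$ and the columns of $\pm A$ we write $K[A^\pm]$ and $I_{A^\pm}$. The variable of ${\bf 0}$ is always called $z$.

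An integral polytope $\Qc$ is {\em normal} if, for all $m\ge1$, each integer point of $m\Qc$ is a sum of $m$ integer points of $\Qc$. It is {\em Gorenstein Fano} if ${\bf 0}$ is an interior point and the dual polytope $\Qc^\vee$ is integral. Equivalently, the gauge $\min\{r\ge0:\pb\in r\Qc\}$ exists and is an integer for all $\pb\in\ZZ^d$.

We use the following facts from \cite[Chapters 8 and 13]{Sturm}. An initial ideal of a toric ideal is squarefree if and only if the corresponding triangulation is unimodular for the affine lattice spanned by the points. A reverse lexicographic order gives the pulling triangulation that starts from its smallest variable. A polytope with a unimodular triangulation is normal. Moreover, suppose that each facet of a polytope is cut out by an integral affine function with values in $\{0,1\}$ on the vertices. Then all pulling triangulations of the polytope and of its faces are unimodular \cite{compressed}.

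\medskip
\noindent{\bf b) The twisted prism}

Let $\Hc$ be the $(d+1)$-dimensional polytope of affine functions $h=\lambda_h+c_h$ with $0\le h\le1$ on $\Pc$. Here $\lambda_h$ is the linear part. Directly from the definitions,
\begin{equation}\label{duals}
(\Pc-\Pc)^\vee=\{\lambda_h: h\in\Hc\},\qquad
\Qc_\vb^\vee=\{2\lambda_h: h\in\Hc,\ h(\vb)=\tfrac12\}.
\end{equation}
The {\em twisted prism} of $\Pc$ is $\Tc=\conv((\Pc\times\{1\})\cup(-\Pc\times\{0\}))$. The affine functions with value $\frac12$ at its interior point $({\bf 0},\frac12)$ are the functions $\tilde h(\qb,t)=-\lambda_h(\qb)+c_h+(1-2c_h)t$. They satisfy
\[
\tilde h(\ab,1)=1-h(\ab),\qquad \tilde h(-\ab,0)=h(\ab).
\]
Hence $\Hc$ is dual to $\Tc$: the facets of $\Tc$ are given by $\tilde h=0$, where $h$ is a vertex of $\Hc$. The map $\varpi(\qb,t)=\qb+(1-2t)\vb$ sends $\Tc$ onto $\Qc_\vb$.

\medskip
\noindent{\bf c) The criterion}

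\begin{Theorem}\label{criterion}
For an integral polytope $\Pc\subset\RR^d$ of dimension $d$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Pc-\Pc$ is Gorenstein Fano;
\item[(ii)] $\Qc_\vb$ is Gorenstein Fano for every vertex $\vb$;
\item[(iii)] $\Qc_\vb$ is normal and Gorenstein Fano for every vertex $\vb$;
\item[(iv)] for every vertex $\vb$, one has $\ZZ A_\vb=\ZZ^d$, and ${\rm in}_<(I_{A_\vb^\pm})$ is squarefree for every reverse lexicographic order $<$ with smallest variable $z$;
\item[(v)] every vertex of $\Hc$ has integer coefficients.
\end{enumerate}
\end{Theorem}

The implication (i) $\Rightarrow$ (ii) is an instance of the duality of nef-partitions \cite{BN}. Twisted prisms with the $0/1$ facet property were known for stable set polytopes of perfect graphs \cite{Hansen} and for order polytopes \cite{CFS}. For nef-partitions coming from unimodular configurations, see \cite{nef}.

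\begin{proof}
(v) $\Rightarrow$ (i) follows from \eqref{duals}.

(i) $\Rightarrow$ (v). Let $h\ne0,1$ be a vertex of $\Hc$. It attains both $0$ and $1$ on $\Pc$, since otherwise it would be a proper convex combination of a constant and another member of $\Hc$. Say $h(\ab)=1$ and $h(\bb)=0$ for vertices $\ab,\bb$. Taking linear parts maps the face of $\Hc$ defined by these two equations isomorphically onto the face $\lambda(\ab-\bb)=1$ of $(\Pc-\Pc)^\vee$. Thus $\lambda_h$ is integral, and so is $h=\lambda_h-\lambda_h(\bb)$.

(ii) $\Rightarrow$ (v). The zero function is a vertex of $\Hc$, and the graph of $\Hc$ is connected. It therefore suffices to show that a neighbor $h'$ of an integral vertex $h$ is integral. Some inequality defining $\Hc$ is an equality at $h'$ but not at $h$. Since $h$ has values $0$ and $1$ on the vertices of $\Pc$, this gives a vertex $\vb$ with $\{h(\vb),h'(\vb)\}=\{0,1\}$. The midpoint of the edge $hh'$ is then a vertex of the slice of $\Hc$ in \eqref{duals}. So $\lambda_h+\lambda_{h'}$ is a vertex of $\Qc_\vb^\vee$ and is integral. Hence $h'$ is integral.

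(v) $\Rightarrow$ (iv). By b), the twisted prism has the $0/1$ facet property. Let $\Fc$ be a facet of $\Qc_\vb$. No vertex of $\Hc$ has value $\frac12$ at $\vb$. So, by \eqref{duals}, $\Fc$ has the integral equation $\lambda_h+\lambda_{h'}=1$, where $hh'$ is an edge of $\Hc$ with $h(\vb)=0$ and $h'(\vb)=1$. For a vertex $\ab$ we have $\ab-\vb\in\Fc$ exactly when $h(\ab)=h'(\ab)=1$, and $\vb-\ab\in\Fc$ exactly when $h(\ab)=h'(\ab)=0$. Thus $\varpi$ maps the face $\tilde h=\tilde h'=0$ of $\Tc$ onto $\Fc$, with the integral inverse
\[
\pb\longmapsto\bigl(\pb+(2\lambda_h(\pb)-1)\vb,\ \lambda_h(\pb)\bigr).
\]
Therefore all pulling triangulations of $\Fc$ are unimodular. Since $\Fc$ has lattice distance one from ${\bf 0}$, every pulling triangulation of $\Qc_\vb$ starting from ${\bf 0}$ is unimodular for $\ZZ^d$.

(iv) $\Rightarrow$ (iii). As in \cite[Lemma 1.1]{HMOS}, a unimodular triangulation which is a cone with apex ${\bf 0}$ gives both properties. Finally, (iii) $\Rightarrow$ (ii) is trivial.
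\end{proof}

Write $K[\Tc]$ for the toric ring of the vertices of $\Tc$. The next statement is in the spirit of \cite{BR}.

\begin{Corollary}\label{section}
Under the conditions of Theorem \ref{criterion}, $K[A_\vb^\pm]\cong K[\Tc]/(X-Y)$, where $X$ and $Y$ are the generators belonging to $(\vb,1)$ and $(-\vb,0)$. In particular, the graded Betti numbers of $K[A_\vb^\pm]$ are those of $K[\Tc]$ and do not depend on $\vb$.
\end{Corollary}

\begin{proof}
Since $\Tc$ is normal, the monomials of degree $m$ in $K[\Tc]$ correspond to the integer points of $m\Tc$. By convexity, the kernel of the surjection induced by $\varpi$ is spanned by differences of monomials whose points are $\pb$ and $\pb'=\pb+(2\vb,1)$. Each facet of $\Tc$ contains $(\vb,1)$ or $(-\vb,0)$. Hence $\pb-(-\vb,0)=\pb'-(\vb,1)$ satisfies all inequalities of $(m-1)\Tc$, and the difference is divisible by $X-Y$.
\end{proof}

If the columns of $A$ lie on a hyperplane, then one center and one order suffice.

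\begin{Corollary}
Suppose that $\ZZ A=\ZZ^d$ and that the columns of $A$ are distinct and lie on a hyperplane missing ${\bf 0}$. Let $\Pc$ be the convex hull of ${\bf 0}$ and these columns. Then $I_{A^\pm}$ has a squarefree initial ideal for some (equivalently, every) reverse lexicographic order with smallest variable $z$ if and only if $\Pc-\Pc$ is Gorenstein Fano.
\end{Corollary}

\begin{proof}
If $\Pc-\Pc$ is Gorenstein Fano, then all integer points of $\Tc$ are vertices, by the $0/1$ facet property. So $A=A_{\bf 0}$ and Theorem \ref{criterion} applies.

Conversely, let $\delta$ be the integral linear form equal to $1$ on the columns. Each vertex $u$ of $\Qc_{\bf 0}^\vee$ equals $1$ on a basis of $\ZZ^d$ made of columns of $\pm A$. So $u$ is integral and $u\equiv\delta\pmod 2$. Thus the face $h({\bf 0})=0$ of $\Hc$, which is $(\delta+\Qc_{\bf 0}^\vee)/2$, is integral. By the symmetry $h\mapsto1-h$, so is the face $h({\bf 0})=1$. These faces contain all vertices of $\Hc$, since any other $h$ can be perturbed by multiples of $1-\delta$.
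\end{proof}

\section{Order polytopes of posets with inconsistent pairs}

A {\em pip} $P$ on $V=[d]$ is a partial order $\le$ together with a symmetric irreflexive relation $\#$ such that $i\,\#\,j$ and $j\le k$ imply $i\,\#\,k$. Pips encode rooted median graphs; see \cite{BC,AOS}. Let $\Jc(P)$ be the set of poset ideals containing no pair $i\,\#\,j$. With $\rho(I)=\sum_{i\in I}\eb_i$, put
\[
\Oc(P)=\conv\{\rho(I):I\in\Jc(P)\}.
\]
Two distinct elements are adjacent in the graph $G(P)$ if they are comparable or inconsistent. The ideal generated by $S$ is written $\langle S\rangle$. The maps $I\mapsto\max I$ and $S\mapsto\langle S\rangle$ are inverse bijections between $\Jc(P)$ and the stable sets of $G(P)$. Let $N(i)$ be the neighborhood of $i$, and put $U_i=\{j:j>i\}$. The axioms give
\begin{equation}\label{join}
U_i\subset N(i),\ \text{ and each vertex of $N(i)\setminus U_i$ is adjacent to all of $U_i$.}
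\end{equation}

\begin{Example}
If $\#$ is empty, then $\Oc(P)$ is the usual order polytope. If the order is trivial, it is the stable set polytope of $G(P)$. Now take a poset $(V,\prec)$ and $O\subset V$. For $i\prec j$, declare $i<j$ if $i\in O$, and $i\,\#\,j$ otherwise. This gives the polytopes of \cite{Makhlin} interpolating between the order and chain polytopes. Their graph is the comparability graph of $\prec$.
\end{Example}

The first lemma is the change of root in a median graph. It shows that, up to signs of coordinates, $\Oc(P)-\vb$ is the order polytope of a pip with the same graph.

\begin{Lemma}\label{reroot}
For $I_0\in\Jc(P)$ there is a pip $P'$ with $G(P')=G(P)$ and $\Jc(P')=\{I\triangle I_0:I\in\Jc(P)\}$.
\end{Lemma}

\begin{proof}
For $i\ne j$, the traces $I\cap\{i,j\}$ take all four values if $i,j$ are nonadjacent, and exactly three otherwise. Moreover, $\Jc(P)$ consists of all sets avoiding the missing traces. Both properties pass to the family $\{I\triangle I_0\}$, which contains $\emptyset$. Put $i<'j$ if its missing trace is $\{j\}$, that is, if every member containing $j$ contains $i$. Put $i\,\#'j$ if the missing trace is $\{i,j\}$, that is, if no member contains both. The axioms follow from these descriptions, because no pair has two missing traces.
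\end{proof}

Let $G$ be any graph on a set $V$, and take a variable $x_S$ for each nonempty stable set $S$. A {\em coloring} of a weight $\wb\in\NN^V$ is a monomial $x_{S_1}\cdots x_{S_k}$ with $\sum\rho(S_r)=\wb$. The $S_r$ are its {\em classes}. For $U\subset V$, let $\omega_U(\wb)$ be the largest weight of a clique in $U$. At least $\omega_U(\wb)$ classes meet $U$, and the coloring is {\em tight on $U$} if equality holds.

For $G=G(P)$, a coloring is {\em tight} if it is tight on $V,U_1,\ldots,U_d$. Every coloring satisfies
\begin{equation}\label{count}
\sum_r\rho(\langle S_r\rangle)_i=w_i+|\{r:S_r\cap U_i\ne\emptyset\}|.
\end{equation}
So, for a tight coloring, $\sum_r\rho(\langle S_r\rangle)=\psi_P(\wb)$, where
\[
\psi_P(\wb)_i=w_i+\omega_{U_i}(\wb).
\]
For posets, $\psi_P$ is the inverse of Stanley's transfer map \cite{Stanley}.

\begin{Lemma}\label{tight}
If $G(P)$ is perfect, then every $\wb\in\NN^d$ has a tight coloring.
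\end{Lemma}

\begin{proof}
We use induction on the number of nonmaximal elements. If there are none, the claim is Lov\'asz's replication lemma \cite{Lovasz}. Otherwise choose $i$ minimal and not maximal. Then $N(i)$ is closed upwards, so replacing each relation $i<j$ by $i\,\#\,j$ gives a pip $P^\circ$. It has the same graph and the same sets $U_j$ for $j\ne i$. None of these sets contains $i$.

Let $k=\omega_V(\wb)$, and raise $w_i$ to $k-\omega_{N(i)}(\wb)$. This does not change $\omega_V$. Take a coloring of the new weight which is tight for $P^\circ$. It has $k$ classes, and those containing $i$ miss $N(i)$. By \eqref{join}, the number of classes meeting $N(i)$ is at most
\[
\omega_{N(i)}(\wb)=\omega_{U_i}(\wb)+\omega_{N(i)\setminus U_i}(\wb),
\]
and no class meets both parts. So the coloring is tight on $U_i$. Now delete the extra copies of $i$.
\end{proof}

\begin{Lemma}\label{inverse}
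Let $\fb=\sum_{r=1}^k\rho(I_r)$ with $I_r\in\Jc(P)$. Then $\fb=\psi_P(\wb)$ for an integer vector $\wb\ge\sum_r\rho(\max I_r)$ with $\omega_V(\wb)\le k$.
\end{Lemma}

\begin{proof}
Define $w_i=f_i-\omega_{U_i}(\wb)$ from the top of $P$ downwards. The minimal elements of a clique $C$ are pairwise inconsistent. So each element of $C$ is greater than or equal to exactly one of them, and each $I_r$ contains at most one of them. Hence
\[
\sum_{j\in C}w_j\le\sum_{c\in\min C}f_c\le|\{r:I_r\cap C\ne\emptyset\}|.
\]
Thus $\omega_V(\wb)\le k$. Also $w_i\ge f_i-|\{r:I_r\cap U_i\neq\emptyset\}|$, which is the number of $r$ with $i\in\max I_r$.
\end{proof}

Let $P$ and $Q$ be pips on $[d]$ whose partial orders have a common linear extension, and put $\Gamma(P,Q)=\conv(\Oc(P)\cup-\Oc(Q))$. Let $S$ and $T$ run over the nonempty stable sets of $G(P)$ and $G(Q)$. Define $\pi$ on $K[z,x_S,y_T]$ by
\[
\pi(z)=s,\qquad\pi(x_S)=s\tb^{\rho(\langle S\rangle_P)},\qquad\pi(y_T)=s\tb^{-\rho(\langle T\rangle_Q)}.
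\]
We write $I_{P,Q}$ for its kernel and $K[P,Q]$ for its image. For $\wb\in\ZZ^d$ with positive and negative parts $\wb^\pm$, set
\[
\Psi(\wb)=\psi_P(\wb^+)-\psi_Q(\wb^-),\qquad
\|\wb\|=\omega_V^{G(P)}(\wb^+)+\omega_V^{G(Q)}(\wb^-).
\]
A signed transfer map of this kind was used for posets in \cite{CFS}. The difference $\Psi(\wb)_i-w_i$ depends only on coordinates later than $i$ in the common linear extension. So $\Psi$ is a bijection of $\ZZ^d$.

To a monomial $u=z^\alpha\prod x_S\prod y_T$ we attach the triple
\[
\sigma(u)=\Bigl(\deg u-\alpha,\ \ \sum|\langle S\rangle_P|+\sum|\langle T\rangle_Q|,\ \ -\sum|S|-\sum|T|\Bigr).
\]
Triples are compared lexicographically.

\begin{Proposition}\label{fiber}
Suppose that $G(P)$ and $G(Q)$ are perfect. A monomial $u$ with $\pi(u)=s^m\tb^{\Psi(\wb)}$ exists if and only if $m\ge\|\wb\|$. Those which minimize $\sigma$ are exactly the monomials $z^{m-\|\wb\|}c_+c_-$, where $c_+$ is a tight coloring of $\wb^+$ in the $x_S$ and $c_-$ is a tight coloring of $\wb^-$ in the $y_T$.
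\end{Proposition}

\begin{proof}
If $m\ge\|\wb\|$, these monomials exist by Lemma \ref{tight}. They have the required image and share one value of $\sigma$.

Conversely, let $u=z^\alpha c_+c_-$ have this image and minimize $\sigma$. By Lemma \ref{inverse}, the ideals belonging to $c_+$ sum to some $\psi_P(\pb)$. Replace $c_+$ by a tight coloring of $\pb$, adjusting the power of $z$. This keeps $\pi(u)$ and the second entry of $\sigma$, and by the same lemma it increases neither of the other entries. So they are unchanged, and $c_+$ is a coloring of $\pb$ with $\omega_V(\pb)$ classes. By \eqref{count} it is tight. Likewise $c_-$ is a tight coloring of some $\qb$.

Suppose that $p_i,q_i>0$. Then $u$ has a factor $x_Sy_T$ with $i\in S\cap T$. Removing $i$ from both ideals (an empty ideal giving $z$) keeps $\pi(u)$ and lowers $\sigma$, a contradiction. Hence $\pb$ and $\qb$ have disjoint supports. Thus $\Psi(\pb-\qb)=\Psi(\wb)$, which gives $\pb=\wb^+$ and $\qb=\wb^-$.
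\end{proof}

\begin{Theorem}\label{twin}
Let $P$ and $Q$ be pips with a common linear extension and perfect graphs. Then $\Gamma(P,Q)$ is a normal Gorenstein Fano polytope. Its Ehrhart polynomial depends only on $G(P)$ and $G(Q)$.
\end{Theorem}

\begin{proof}
Both $\Psi$ and $\|\cdot\|$ commute with multiplication by positive integers. After clearing denominators, Proposition \ref{fiber} shows for rational $r\ge0$ that $\Psi(\wb)\in r\Gamma(P,Q)$ if and only if $r\ge\|\wb\|$. So the gauge is finite and integral on $\ZZ^d$. The integer points of $m\Gamma(P,Q)$ are the $\Psi(\wb)$ with $\|\wb\|\le m$, and each of them is a sum of $m$ integer points of $\Gamma(P,Q)$.
\end{proof}

Call a set of vertices {\em co-connected} if it induces a connected subgraph of the complement. Holes and antiholes will have length at least five.

\begin{Lemma}\label{flip}
Let $W$ induce a subgraph $H$ of $G(P)$ in which every neighborhood $N_H(i)$ is co-connected, and let $Z=\{i\in W:U_i\cap W\ne\emptyset\}$. Then $N_H(i)\subset U_i$ for $i\in Z$, and $Z$ is stable. The sets $(I\cap W)\triangle Z$ with $I\in\Jc(P)$ are the stable sets of $H$.
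\end{Lemma}

\begin{proof}
The first claim follows from \eqref{join} and implies the second. An edge of $H$ is thus either a relation $i<j$ with $i\in Z$ and $j\notin Z$, or an inconsistent pair outside $Z$. So the given sets are stable. The sets $I\cap W$ form $\Jc(P|_W)$, which has as many members as $H$ has stable sets.
\end{proof}

The next theorem is closely related to the theorem that a transitive bidirected graph is perfect exactly when its underlying graph is. That result was conjectured by Johnson and Padberg and proved by Sewell \cite{Sewell} and by Ikebe and Tamura.

\begin{Theorem}\label{perfect}
The polytope $\Oc(P)$ satisfies the conditions of Theorem \ref{criterion} if and only if $G(P)$ is perfect.
\end{Theorem}

\begin{proof}
If $G(P)$ is perfect, then Lemma \ref{reroot} and Theorem \ref{twin} give (iii).

Conversely, assume (v). An affine function which vanishes on a facet of $\Oc(P)$ and has maximum $1$ is a vertex of $\Hc$. So it has only the values $0,1$ on the vertices. If $i,j$ are nonadjacent, then removing any subset of $\{i,j\}$ from $\langle i,j\rangle$ leaves a member of $\Jc(P)$, and the function cannot involve both coordinates. Thus every facet inequality is supported on a clique.

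Suppose that $G(P)$ is not perfect. By \cite{CRST}, some $W$ induces an odd hole or odd antihole $H$. Its clique number $k$ and stability number $\alpha$ satisfy $|W|=k\alpha+1$. Take $Z$ as in Lemma \ref{flip}, and put $\wb=\rho(W\setminus Z)$ and $\fb=\psi_P(\wb)$.

We claim that $\fb\in k\Oc(P)$. A clique $C$ is a forest under $\le$, rooted at its minimal elements. Put $\mu_c=f_c-\sum f_{c'}$, where $c'$ runs over the covers of $c$ in $C$. Note that $f_{c'}=\omega_{\{c'\}\cup U_{c'}}(\wb)$. For pairwise inconsistent elements $c'$, the sets $\{c'\}\cup U_{c'}$ are disjoint and completely joined. Hence $\mu_c\ge0$ and $\sum_{c\in C}\mu_c=\sum_{c\in\min C}f_c\le k$. On $C$, the vector $\fb$ agrees with $\sum\mu_c\rho(\langle c\rangle)\in k\Oc(P)$. This proves the claim.

Now $f_i=1$ on $W\setminus Z$ and $f_i=k-1$ on $Z$. By Lemma \ref{flip}, $\rho(W)/k$ lies in the stable set polytope of $H$. This contradicts $|W|>k\alpha$.
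\end{proof}

\section{Squarefree quadratic initial ideals}

A graph is {\em weakly chordal} if it has no hole and no antihole. This section proves the following theorem.

\begin{Theorem}\label{main}
Let $P$ and $Q$ be pips with a common linear extension. Suppose that each of $G(P)$ and $G(Q)$ is a comparability graph or is weakly chordal. Then $I_{P,Q}$ has an initial ideal generated by squarefree quadratic monomials not involving $z$.

In particular, $I_{A_\vb^\pm}$ has such an initial ideal for every vertex $\vb$ of $\Oc(P)$.
\end{Theorem}

Fix a graph $G$ on $V$ and a monomial order on the variables $x_S$. A coloring is {\em reduced} if each of its divisors of degree two is the smallest coloring of its own weight. The smallest coloring of any weight is reduced. Given a family $\Uc$ of subsets of $V$, the order is a {\em tight order} for $(G,\Uc)$ if every weight has only one reduced coloring, and this coloring is tight on $V$ and on all members of $\Uc$. For a complete graph every order is tight.

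\begin{Proposition}\label{GB}
Let $P$ and $Q$ be as in Theorem \ref{twin}, and suppose that their graphs, with the respective families $\{U_i\}$, have tight orders. Then $I_{P,Q}$ has an initial ideal generated by the squarefree monomials
\[
x_Sx_{S'}\ \text{ and }\ y_Ty_{T'}\ \text{ (not reduced)},\qquad x_Sy_T\ \ (S\cap T\ne\emptyset).
\]
\end{Proposition}

\begin{proof}
Compare monomials $z^\alpha c_+c_-$ by degree, then by $\sigma$, and then by the tight orders on $c_+$ and on $c_-$. A monomial is standard exactly when it is the smallest one with its image under $\pi$. By Proposition \ref{fiber}, this means that $c_+$ and $c_-$ are reduced and that their weights have disjoint supports. Equivalently, none of the listed monomials divides it. Finally, $x_S^2$ is reduced, because it is the only coloring of $2\rho(S)$ which is tight on $V$. The same holds for $y_T^2$.
\end{proof}

We construct tight orders by coloring a subset first and contracting its classes. Let $D\subset V$ carry a partial order $\preceq$ whose comparability graph is $G[D]$. Let $\Ac(D)$ be its set of nonempty antichains. For antichains, write $E\preceq F$ if each element of $F$ is $\succeq$ some element of $E$. A coloring is {\em sorted} if the nonempty traces of its classes on $D$ are pairwise comparable. This sorting is the straightening law for chain polytopes \cite{HibiLi}. The traces of a sorted coloring depend only on its weight: the least one consists of the minimal elements of the support in $D$, and so on.

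Let $H$ be a graph whose vertices are the members of $\Ac(D)$ and the singletons $\{v\}$ with $v\notin D$. We require that such a singleton be adjacent to another vertex exactly when their union is not stable in $G$, and that distinct comparable members of $\Ac(D)$ be adjacent. Incomparable members may or may not be adjacent. For $U\subset V$, let $U'$ be the set of vertices of $H$ which meet $U$.

Splitting each class into its trace on $D$ and singletons turns a coloring $c$ for $G$ into a coloring $c'$ for $H$. The map $c\mapsto c'$ is injective and multiplicative. It is a bijection from the sorted colorings of $\wb$ onto all colorings of a weight $\wb'$, because the support of $\wb'$ in $\Ac(D)$ is a clique.

\begin{Lemma}\label{reduce}
Let $\Uc=\Uc_0\cup\Uc_1$. Suppose that every sorted coloring is tight on the members of $\Uc_0$, and that
\begin{equation}\label{omega}
\omega_{U'}(\wb')\le\omega_U(\wb)\quad\text{for all $\wb$ and all $U\in\Uc_1\cup\{V\}$.}
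\end{equation}
If $(H,\{U':U\in\Uc_1\})$ has a tight order, then so does $(G,\Uc)$.
\end{Lemma}

\begin{proof}
Let $E^\uparrow$ be the set of elements of $D$ which are $\succeq$ some element of $E$. Give $x_S$ the cost $\sqrt{|(S\cap D)^\uparrow|}$. Compare colorings $c$ first by total cost, and then by the tight order on $c'$.

Suppose that two classes have incomparable nonempty traces $E,F$. Let $E_1=\min(E\cup F)$, and define $E_2$ by $\rho(E_1)+\rho(E_2)=\rho(E)+\rho(F)$. Then $E_2$ is an antichain, $E_1^\uparrow=E^\uparrow\cup F^\uparrow$, and $E_2^\uparrow\subset E^\uparrow\cap F^\uparrow$. Replace the two classes by $E_1$, $E_2$ and their own parts outside $D$, omitting empty sets. By strict concavity of the square root, the cost drops. So smallest colorings are sorted, and hence reduced colorings are sorted.

All sorted colorings of one weight have the same cost. Therefore a sorted $c$ is reduced if and only if $c'$ is, which gives uniqueness. The number of classes of $c$ meeting $U$ equals the number of classes of $c'$ meeting $U'$. Tightness now follows from the hypotheses.
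\end{proof}

In a poset $(V,\preceq)$, call a nonempty set $U$ a {\em lower block} if every element outside $U$ which lies below some element of $U$ lies below all of $U$. {\em Upper blocks} are defined dually. Two sets {\em overlap} if they meet and neither contains the other.

\begin{Lemma}\label{blocks}
Let $G$ be the comparability graph of $(V,\preceq)$. Let each member of $\Uc$ be labeled ``lower'' or ``upper'' and be a block of that kind. If overlapping members always have the same label, then $(G,\Uc)$ has a tight order.
\end{Lemma}

\begin{proof}
We start with an observation. Let $X_1\preceq\cdots\preceq X_r$ be nonempty antichains with $\sum\rho(X_j)\le\wb$. Starting from any $e_r\in X_r$, we can choose $e_j\in X_j$ with $e_1\preceq\cdots\preceq e_r$. The chain $\{e_1,\ldots,e_r\}$ then has weight at least $r$.

We use induction on $|\Uc|$. If $\Uc=\emptyset$, apply Lemma \ref{reduce} with $D=V$ and $H$ complete; the observation gives \eqref{omega}.

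Otherwise consider the graph on $\Uc$ whose edges are the overlapping pairs. If $U\in\Uc$ contains one member of a component to which it does not belong, then it contains all members of that component, by connectedness. Choose a component $\Uc_0$ whose largest member has the least cardinality. Let $D$ be its union, and let $\Uc_1=\Uc\setminus\Uc_0$. By this choice, no member of $\Uc_0$ contains a member of $\Uc_1$. So each $U\in\Uc_1$ contains $D$ or is disjoint from it. After dualizing if necessary, the members of $\Uc_0$ are lower blocks. The union of two intersecting lower blocks is a lower block, so $D$ is one too.

Order $\Ac(D)$ and the singletons outside $D$ as antichains of $V$, and let $H$ be the comparability graph. Since $D$ is a lower block, $H$ has the required adjacencies.

Let $U\in\Uc_0$. Apply the observation to those traces of a sorted coloring which meet $U$, starting from $e_r\in U$. If $e_{j+1}\in U$ and $e_j\notin U$, then $e_j$ lies below all of $U$. This is impossible, as the antichain $X_j$ meets $U$. So the chain lies in $U$, and the coloring is tight on $U$.

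Let $U\in\Uc_1\cup\{V\}$. Each vertex of $H$ is contained in $U$ or disjoint from it, so the observation gives \eqref{omega}. Let $X\notin U'$ and $Y\in U'$. If $U$ is a lower block and $X\prec Y$, then some element of $X$ lies below all of $U$. If $U$ is an upper block and $Y\prec X$, then every element of $X$ lies above all of $U$. So $U'$ is a block of the same kind as $U$. Inclusion and disjointness within $\Uc_1$ are preserved as well. Induction and Lemma \ref{reduce} finish the proof.
\end{proof}

A {\em two-pair} is a pair of nonadjacent vertices between which every induced path has length two. We need three facts about weakly chordal graphs. A noncomplete one has a two-pair \cite{HHM}. Every neighborhood which is not a clique contains a two-pair \cite[Lemma 2.4 and proof of Theorem 4.2]{TV}. The graph stays weakly chordal when a two-pair is contracted \cite{HHM} or joined by an edge \cite{SS}. Coloring by such contractions is the method of \cite{HHM}.

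\begin{Lemma}\label{weak}
Let $G$ be weakly chordal and $Z\subset V$. For $i\in Z$ let $U_i$ satisfy \eqref{join}, and suppose that the relation $j\in U_i$ is acyclic on $Z$. Then $(G,\{U_i\}_{i\in Z})$ has a tight order.
\end{Lemma}

\begin{proof}
We use induction on the number of stable sets minus the number of vertices, and may assume that $G$ is not complete. Every coloring is tight on a clique, so we may discard those $i$ for which $U_i$ is a clique.

There is a two-pair $\{a,b\}$ disjoint from $Z$. This is clear if $Z=\emptyset$. Otherwise choose $i\in Z$ with $U_i\cap Z=\emptyset$. After deleting $N(i)\setminus U_i$, we find a two-pair in $U_i$. The deleted vertices are adjacent to both of its members, so it is a two-pair of $G$.

Take $D=\{a,b\}$, and make $\{a\},\{b\},D$ pairwise adjacent in $H$. The closed neighborhood of the vertex $D$ contains those of $\{a\}$ and $\{b\}$. So a hole or antihole of $H$ either avoids $D$ or avoids both $\{a\}$ and $\{b\}$. By the third fact above, $H$ is weakly chordal. It has as many stable sets as $G$, and one more vertex. The sets $U_j'$ satisfy \eqref{join}, because a neighbor of $\{j\}$ outside $U_j'$ contains an element of $N(j)\setminus U_j$. So the induction hypothesis applies to $H$.

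It remains to check \eqref{omega}. Take a clique of $U'$ in the support of $\wb'$, and let $C$ be its part outside $\Ac(D)$. It does not contain both $\{a\}$ and $\{b\}$. If it contains $\{a\}$, its weight is at most the $\wb$-weight of the clique $C\cup\{a\}\subset U$; likewise for $\{b\}$. The only remaining nontrivial case is the clique $C\cup\{D\}$. Here it suffices to find an element of $D\cap U$ adjacent to all of $C$.

If $a,b\in U$ and neither works, there is an induced path $a,c,c',b$ with $c,c'\in C$. If $U=U_j$ contains, say, $a$ but not $b$, then $j$ is not adjacent to $b$ by \eqref{join}. A vertex $c\in C$ not adjacent to $a$ then gives an induced path $a,j,c,b$. Both paths contradict the choice of $\{a,b\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second statement follows from the first by Lemma \ref{reroot}. Both classes of graphs are perfect. By Proposition \ref{GB} and Lemma \ref{weak}, it remains to find a tight order when $G(P)$ is the comparability graph of some order $\preceq$. This order need not be related to the order of $P$.

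Let $\Uc$ consist of the maximal co-connected subsets of the nonempty sets $U_i$. A coloring tight on all of them is tight on each $U_i$. By \eqref{join}, a member $U$ coming from $U_i$ is also a maximal co-connected subset of $N(i)$.

An element outside a co-connected set which is comparable with all of it lies below all of it or above all of it. So $U$ lies entirely below $i$ or entirely above $i$ in $\preceq$. In the first case, an element $v\notin U$ below an element of $U$ belongs to $N(i)$, and is therefore comparable with all of $U$. So $U$ is a lower block, and we label it ``lower''. In the second case we label it ``upper''. If a set arises in both ways, we keep one label.

Let a lower member $U\subset U_i$ meet an upper member $W\subset U_j$ in $e$. Then $j\prec e\prec i$. We cannot have both $j\in U_i$ and $i\in U_j$; by symmetry assume $j\notin U_i$. Then $j$ lies below all of $U$. So $U$ is a co-connected subset of $N(j)$ meeting $W$, and $U\subset W$. Thus Lemma \ref{blocks} applies.
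\end{proof}

\begin{Remark}
For an ordinary poset one may apply Lemma \ref{reduce} just once, with $D=V$ carrying the reversed order and $H$ complete. The reduced colorings are then the multichains of poset ideals, and Proposition \ref{GB} gives the initial ideals of \cite{HMOS,HM}.
\end{Remark}

\section{Koszulness and quadratic generation}

The stable set ring $K[G]$ is the toric ring of the vertices of the stable set polytope of $G$. An {\em odd prism} consists of two disjoint triangles joined by three disjoint paths of odd length.

\begin{Theorem}\label{koszul}
Let $P$ and $Q$ be pips with a common linear extension and perfect graphs.
\begin{enumerate}
\item[(a)] If $K[G(P)]$ and $K[G(Q)]$ are Koszul (resp.\ quadratic), then so is $K[P,Q]$.
\item[(b)] If $K[P,P]$ is quadratic, then $G(P)$ has no antihole and no induced odd prism.
\end{enumerate}
\end{Theorem}

We use the following standard facts \cite{CDR,OHH}. Both properties pass to tensor products and to quotients by a linear nonzerodivisor, and both lift from an associated graded ring. If $R$ is Koszul and $\reg_RR/J\le1$, then $R/J$ is Koszul. If $R/J$ is Koszul and $\reg_RR/J=0$, then $R$ is Koszul. If a Koszul algebra has an additional $\NN$-grading, then its positive part, being the kernel of an algebra retraction, has a linear resolution.

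The proof of the next lemma follows the method of \cite{CHTV} for diagonal subalgebras.

\begin{Lemma}\label{double}
Let $B$ be Koszul (resp.\ quadratic), with an additional grading $B=\bigoplus_{n\ge0}B^{(n)}$ in which the generators have degree $0$ or $1$. Let $L=K[\xi,\eta]$. Then $\tilde B=\bigoplus_nB^{(n)}\otimes L_n$, graded by the degree in $B$, is Koszul (resp.\ quadratic).
\end{Lemma}

\begin{proof}
The ring $\tilde B$ is a toric fiber product of codimension zero. It is defined by lifts of the relations of $B$ and by quadrics \cite{Sullivant}, which settles the quadratic case.

Let $B$ be Koszul, and put $M_c=\bigoplus_{n\ge0}B^{(n)}\otimes L_{n+c}$. For $c\ge0$, the resolution of $(\xi,\eta)^c$ gives an exact sequence
\[
0\to M_{-1}^{\oplus c}\to\tilde B^{\oplus(c+1)}\to M_c\to0.
\]
Apply the exact functor $N\mapsto\bigoplus_nN^{(n)}\otimes L_{n-1}$ to the linear resolution of $B^{(>0)}$. We get a resolution of $M_{-1}$ whose $j$th term is a sum of modules $M_c(-j-1)$ with $c\ge0$. Induction on $j$ now shows that $\Tor_j^{\tilde B}(M_c,K)$ lives in degrees $\le j$ for $c\ge0$, and in degrees $\le j+1$ for $c=-1$. As $B\cong\tilde B/\eta M_{-1}$, the ring $\tilde B$ is Koszul.
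\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
(a) We give the argument for Koszulness. It applies to quadratic generation too, since each ideal factored out below is generated in degree at most two.

For a family $\Uc$, let $R(\Uc)$ have the basis $[k,\wb]$ with $\wb\in\NN^d$ and $k\ge\omega_V(\wb)$, graded by $k$. The product of two basis elements is given by adding their entries if every $\omega_U$ with $U\in\Uc$ is additive on the two weights. Otherwise it is zero. Thus $R(\emptyset)=K[G(P)]$, and adding a set to $\Uc$ means passing to an associated graded ring.

We show that $R_P=R(\{U_1,\ldots,U_d\})$ is Koszul by the induction of Lemma \ref{tight}. With $i$ and $P^\circ$ as there, apply Lemma \ref{double} to $B=R_{P^\circ}$, graded by $w_i$. The Koszul ring $\tilde B$ has the basis
\[
[k,\wb+n\eb_i]\otimes\xi^{w_i}\eta^n,\qquad k\ge\omega_V(\wb),\quad 0\le n\le k-w_i-\omega_{N(i)}(\wb).
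\]
Whether a product vanishes does not depend on $n$, because $i$ lies in no $U_j$. The ideal spanned by the elements with $n>0$ has a linear resolution. Lowering $n$ by one maps it isomorphically onto the ideal $J$ spanned by the elements whose $n$ is not maximal. Hence $\tilde B/J$ is Koszul. This quotient arises from $B$ by adding $N(i)$ to the family. By \eqref{join}, that amounts to adding $U_i$ and $N(i)\setminus U_i$. So $\tilde B/J$ is an associated graded ring of $R_P$, and $R_P$ is Koszul.

Consequently $R=R_P/([1,{\bf 0}])\otimes R_Q/([1,{\bf 0}])$ is Koszul. It is graded by $\NN^d\times\NN^d$. Let $J_i$ and $J_i'$ be its positive parts for the two $i$th coordinates. Then $J_i\cap J_i'$ is generated by quadrics, and
\[
0\to R/(J_i\cap J_i')\to R/J_i\oplus R/J_i'\to R/(J_i+J_i')\to0
\]
shows that $\reg_RR/(J_i\cap J_i')\le1$. Repeating this in the successive quotients, we find that $\bar R=R/\sum_i(J_i\cap J_i')$ is Koszul.

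A product of two tight colorings is tight exactly when $\omega_V$ and all $\omega_{U_i}$ are additive on their weights. By Proposition \ref{fiber}, the associated graded ring of $K[P,Q]$ for $\sigma$ is therefore $\bar R[z]$. This proves (a).

(b) By Theorem \ref{perfect} and Corollary \ref{section}, $K[\Tc]$ is quadratic. Hence so is the toric ring $K[\Oc(P)]$ of its facet \cite{OHH}.

Setting $t_i=1$ maps $K[\Oc(P)]$ onto $K[\Oc(P\setminus i)]$. By normality and convexity, the kernel is spanned by differences of monomials belonging to points $\fb,\fb+\eb_i\in k\Oc(P)$. The $i$th coordinate of $\psi_P^{-1}(\fb+\eb_i)$ exceeds that of $\psi_P^{-1}(\fb)$, so it is positive. By Lemmas \ref{tight} and \ref{inverse}, $\fb+\eb_i$ is a sum of $k$ vectors $\rho(I)$, one of which has $i\in\max I$. Thus the kernel is generated by linear forms.

It follows that $K[\Oc(P|_W)]$ is quadratic for every $W$. If $W$ induces an antihole or an odd prism $H$, then this ring is $K[H]$ by Lemma \ref{flip}. But $K[H]$ is not quadratic for an even antihole or an odd prism \cite{OST}, and odd antiholes are not perfect.
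\end{proof}

For example, if $G(P)$ is perfectly orderable, then $K[G(P)]$ has a quadratic Gr\"obner basis \cite{OST}, so $K[A_\vb^\pm]$ is Koszul for every center. It was conjectured in \cite{OST} that a perfect graph with no antihole and no odd prism has a quadratic stable set ring. Wherever this holds, Theorem \ref{koszul} characterizes quadratic generation of $I_{A_\vb^\pm}$. By \cite{Kempe}, it holds for graphs without even prisms. We do not know whether Theorem \ref{main} extends to all perfect graphs allowed by (b).

Outside the class of pips, a quadratic Gr\"obner basis for $\Pc$ gives no degree bound for $I_{A_\vb^\pm}$, even under the conditions of Theorem \ref{criterion}.

\begin{Example}
Take a cycle of length $2m\ge4$, with edges $e$ and nodes $j$. Let $\Pc$ consist of the nonnegative vectors $(p_e,q_j,q_j')$ with $\sum p_e=1$ and $q_j+q_j'=\sum_{e\ni j}p_e$, considered in its own affine lattice. This is the polytope of unit flows of an acyclic digraph, so its toric ideal has a squarefree quadratic initial ideal \cite{DKK}. The gauge of $\Pc-\Pc$ at an integer vector $\wb$ is the least value of a flow $\ge\wb^+$. This is an integer by total unimodularity, so $\Pc-\Pc$ is Gorenstein Fano.

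Let $\ab_e$ be the vertex using $e$ and $q_j$ at both ends of $e$, and let $\bb_e$ use $q_j'$ instead. For each of the two perfect matchings $M$ of the cycle, the sum $\sum_{e\in M}((\ab_e,1)+(-\bb_e,0))$ has $p_e=0$, $q_j=1$, $q_j'=-1$ and last coordinate $m$. In any expression of this point as a sum of $2m$ vertices of $\Tc$, the $m$ upper vertices must cover all $q_j$ and the $m$ lower ones must cover all $q_j'$, using the same edges. So these two disjoint expressions are the only ones. By Corollary \ref{section}, every $I_{A_\vb^\pm}$ has a minimal generator of degree $2m$.
\end{Example}

\end{document}
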